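# A one-page proof of the Autuori–Fiscella–Pucci theorem on degenerate critical Kirchhoff problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autuori, Fiscella and Pucci proved that a degenerate fractional Kirchhoff equation with a critical term has a non-negative mountain pass solution for every large value of a parameter, and that these solutions tend to zero. We give a short proof of the full theorem. We test a Palais–Smale sequence $u_j\rightharpoonup u$ against $u_j-u^+$. One application of Fatou's lemma then gives both strong convergence and the sign of the limit. The proof needs no concentration–compactness, no Brezis–Lieb splitting and no limit equation, and it does not modify the functional.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain, let $0<s<1$ and $n>2s$, and put $p=2n/(n-2s)$. Let $K$ be a measurable kernel with $\min\{|x|^2,1\}K\in L^1(\mathbb R^n)$ and $K(x)\ge\theta|x|^{-n-2s}$ for some $\theta>0$. For functions vanishing outside $\Omega$, set
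$$\langle u,v\rangle=\iint_{\mathbb R^{2n}}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\qquad \|u\|^2=\langle u,u\rangle .$$
Write $|u|_m$ for the $L^m(\Omega)$ norm, and $u^\pm=\max\{\pm u,0\}$. Let $Z$ be the closure of $C_c^\infty(\Omega)$ for the norm $|u|_2+\|u\|$. We consider
$$-M(\|u\|^2)\,\mathcal L_Ku=\lambda f(x,u)+|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega, \tag{P}$$
where $-\mathcal L_K$ is the operator associated with the form $\langle\cdot,\cdot\rangle$.

The function $M:[0,\infty)\to[0,\infty)$ is continuous. The function $f$ is Carathéodory, with $f(x,t)=0$ for $t\le0$ and $f(x,t)>0$ for $t>0$. Put $\mathscr M(t)=\int_0^tM$ and $F(x,t)=\int_0^tf(x,\cdot)$. The hypotheses are as follows.

- $(M_1)$ There is $\gamma\in[1,p/2)$ with $tM(t)\le\gamma\mathscr M(t)$ for all $t\ge0$.
- $(M_2)$ $\inf_{t\ge\tau}M(t)>0$ for every $\tau>0$.
- $(M_3)$ There is $a>0$ with $M(t)\ge at$ on $[0,1]$.
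- $(f_1)$ $f(x,t)=o(t^{2\gamma-1})$ as $t\to0^+$, uniformly in $x$.
- $(f_2)$ For some $q\in(2\gamma,p)$, $f(x,t)=o(t^{q-1})$ as $t\to\infty$, uniformly in $x$.
- $(f_3)$ For some $\sigma\in(2\gamma,p)$, $\sigma F(x,t)\le tf(x,t)$ for all $x\in\Omega$ and $t>0$.

As in [3, (3.4)], conditions $(f_1)$–$(f_2)$ are used in the following form: for every $\varepsilon>0$ there is $C_\varepsilon$ with
$$0\le f(x,t)\le\varepsilon|t|^{2\gamma-1}+C_\varepsilon|t|^{q-1}. \tag{1}$$
Thus we share the tacit convention of [3] that $f$ is bounded when $t$ is bounded. Without it, the integrals in the weak formulation need not exist.

For $\lambda>0$ put
$$g(x,t)=\lambda f(x,t)+|t|^{p-2}t,\qquad G(x,t)=\lambda F(x,t)+\tfrac1p|t|^p.$$
The energy and its derivative are
$$J_\lambda(u)=\tfrac12\mathscr M(\|u\|^2)-\int_\Omega G(x,u),\qquad J_\lambda'(u)v=M(\|u\|^2)\langle u,v\rangle-\int_\Omega g(x,u)v .$$
Weak solutions of (P) are the critical points of $J_\lambda\in C^1(Z)$. A *mountain pass solution* is a critical point at the level
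$$c_\lambda=\inf\Big\{\max_{t\in[0,1]}J_\lambda(\xi(t)):\ \xi\in C([0,1],Z),\ \xi(0)=0,\ J_\lambda(\xi(1))<0\Big\}.$$

**Theorem** (Autuori–Fiscella–Pucci [3, Theorem 1]). *Let $M(0)=0$ and $2s<n<4s$, and assume $(M_1)$–$(M_3)$ and $(f_1)$–$(f_3)$. There is $\lambda^*>0$ such that, for every $\lambda\ge\lambda^*$, problem (P) has a non-trivial, non-negative mountain pass solution $u_\lambda$. Moreover, $\|u_\lambda\|\to0$ as $\lambda\to\infty$.*

### Previous work

Lowering the mountain pass level with a large parameter, in order to regain compactness, goes back to Brezis and Nirenberg [5]. For non-degenerate Kirchhoff problems it was used by Alves, Corrêa and Figueiredo [1], by Figueiredo [9] and, in the fractional case, by Fiscella and Valdinoci [12].

The compactness proof in [3] first shows that the weak limit of a Palais–Smale sequence solves an equation with frozen Kirchhoff coefficient. It then splits the critical norm by the Brezis–Lieb lemma [4], shows that three auxiliary quantities tend to zero as $\lambda\to\infty$, and derives a contradiction along a sequence of parameters. Non-negativity is treated separately. Extensions to problems with Hardy terms are in [11, 13]. The recent work of Fiscella, Jana and Tripathi on mixed operators [10, Lemma 3.2] tests directly with $u_j-u$, and again relies on the Brezis–Lieb splitting.

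In the local case, Faraci and Farkas [7] proved the Palais–Smale condition when $\inf_{t>0}M(t)/t^{p/2-1}$ exceeds a Sobolev constant. Their proof uses concentration–compactness. See also [8], and [2] for the fractional Laplacian. That global hypothesis is incompatible with $(M_1)$, but condition (3) below is the same kind of inequality, imposed at a single radius.

### What is new

The contribution is the proof, and chiefly the lemma in Section 3. It rests on two points.

1. The test function is $u_j-u^+$ rather than $u_j-u$. Compactness and non-negativity then become the single assertion $u_j\to u^+$.
2. Only a crude one-sided estimate of the nonlinear term is needed. Fatou's lemma supplies it, for the critical and subcritical terms together.

Subtracting a multiple of the $p$-th power of a remainder to obtain an integrable majorant is a device from the proof in [4]. Here one fixed multiple suffices. I have not found this proof of the theorem in the literature.

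## 2. Standard facts

We use three general facts.

**(A) Embeddings.** *The space $(Z,\langle\cdot,\cdot\rangle)$ is a Hilbert space, and there is $S>0$ with $|u|_p^p\le S\|u\|^p$ on $Z$. Every bounded sequence in $Z$ has a subsequence converging weakly and almost everywhere to the same limit.*

Indeed, $\|\cdot\|$ dominates a multiple of the Gagliardo seminorm. So (A) follows from the fractional Sobolev inequality and the compact embedding $H^s(B)\subset L^2(B)$ for a ball $B\supset\Omega$ [6, Theorems 6.5 and 7.1].

**(B) Positive parts.** *If $u\in Z$, then $u^\pm\in Z$ and $\langle u^+,u^-\rangle\le0$.*

To check this, take $\varphi_k\in C_c^\infty(\Omega)$ with $\varphi_k\to u$. Take smooth 1-Lipschitz functions $\eta_k$ with $\eta_k(0)=0$ and $\eta_k(t)\to t^+$ uniformly. The functions $\eta_k(\varphi_k)\in C_c^\infty(\Omega)$ are bounded in $Z$ and tend to $u^+$ in $L^2$. Hence $u^+\in Z$ by (A), and $u^-=u^+-u\in Z$. The integrand of $\langle u^+,u^-\rangle$ is $-[u^+(x)u^-(y)+u^+(y)u^-(x)]K(x-y)\le0$.

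**(C) The mountain pass theorem without compactness.** *If $0<c_\lambda<\infty$, there are $u_j\in Z$ with $J_\lambda(u_j)\to c_\lambda$ and $J_\lambda'(u_j)\to0$.*

This holds for any $C^1$ functional on a Banach space whose minimax level is finite and exceeds its supremum over the endpoints of the admissible paths [14, Theorems 2.8 and 2.9]. Here that supremum is $0$.

## 3. The proof

By (1), $\lambda f(x,t)\le|t|^{p-1}+C(\lambda)$. So there is a constant $T=T(\lambda)>0$ with
$$|g(x,t)|\le2\,(T+|t|)^{p-1}. \tag{2}$$

**Lemma.** *Fix $\lambda>0$. Suppose that $J_\lambda'(u_j)\to0$ and $\|u_j\|\to r$, where*
$$M(r^2)>2^pS\,r^{p-2}. \tag{3}$$
*Then a subsequence of $(u_j)$ converges strongly in $Z$ to a non-negative function.*

*Proof.* Pass to a subsequence along which $u_j\to u$ weakly and a.e., and along which $v_j:=u_j-u^+$ satisfies $\|v_j\|\to\ell$. We must show that $\ell=0$.

Since $v_j\to-u^-$ weakly and a.e., (B) gives
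$$\langle u_j,v_j\rangle=\|v_j\|^2+\langle u^+,v_j\rangle\longrightarrow\ell^2-\langle u^+,u^-\rangle\ge\ell^2. \tag{4}$$
In particular $\ell\le r$, by the Cauchy–Schwarz inequality.

Put $w=T+u^+\in L^p(\Omega)$. By (2),
$$|g(x,u_j)v_j|\le2(w+|v_j|)^{p-1}|v_j|\le2^p\max\{w,|v_j|\}^p.$$
Hence the functions $h_j:=g(x,u_j)v_j-2^p|v_j|^p$ are bounded above by the integrable function $2^pw^p$. Since $f(x,u)u^-=0$, they converge a.e. to $(1-2^p)(u^-)^p\le0$. Fatou's lemma gives $\limsup\int_\Omega h_j\le0$.

Combining this with (4), $J_\lambda'(u_j)v_j\to0$ and (A), we get
$$M(r^2)\,\ell^2\le\lim_j\int_\Omega g(x,u_j)v_j\le2^p\limsup_j|v_j|_p^p\le2^pS\,\ell^p\le2^pS\,r^{p-2}\ell^2 .$$
By (3), $\ell=0$. ∎

*Proof of the Theorem.* Note that $G\ge0$, and that $\mathscr M$ is strictly increasing by $(M_2)$.

**Step 1: $c_\lambda>0$.** By $(M_1)$, the function $t^{-\gamma}\mathscr M(t)$ is non-increasing, so $\mathscr M(t)\ge\mathscr M(1)t^\gamma$ on $[0,1]$. For fixed $\lambda$, (1), (A) and Hölder's inequality give $\int_\Omega G(x,u)=o(\|u\|^{2\gamma})$ as $\|u\|\to0$. Hence
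$$J_\lambda(u)\ge\tfrac14\mathscr M(1)\|u\|^{2\gamma}$$
on a small closed ball about $0$. Every admissible path ends outside this ball and so crosses its boundary. Thus $c_\lambda>0$.

**Step 2: $c_\lambda\to0$ as $\lambda\to\infty$.** Given $\delta>0$, choose $e\in Z$ with $e\ge0$ and $\|e\|=\delta$. Since $\int_\Omega F(x,e)>0$, we have $J_\lambda(e)<0$ for all large $\lambda$. For these $\lambda$ the segment from $0$ to $e$ is admissible, so $c_\lambda\le\frac12\mathscr M(\delta^2)$. This bound is arbitrarily small.

**Step 3: conclusion.** For each large $\lambda$, take a sequence $(u_j)$ from (C). Put $\beta=\frac12-\frac\gamma\sigma>0$. By $(f_3)$ and $\sigma<p$, we have $\sigma G(x,t)\le tg(x,t)$ for all $t\in\mathbb R$. With $(M_1)$ this yields
$$\beta\,\mathscr M(\|u_j\|^2)\le J_\lambda(u_j)-\tfrac1\sigma J_\lambda'(u_j)u_j=c_\lambda+o(1)\,(1+\|u_j\|).$$
By $(M_2)$, $\mathscr M$ grows at least linearly at infinity, so $(u_j)$ is bounded. Along a subsequence $\|u_j\|\to r_\lambda$, and
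$$\beta\,\mathscr M(r_\lambda^2)\le c_\lambda\le\tfrac12\mathscr M(r_\lambda^2), \tag{5}$$
where the second inequality holds because $G\ge0$.

By (5) and Steps 1 and 2, $r_\lambda>0$ and $r_\lambda\to0$ as $\lambda\to\infty$. The condition $n<4s$ means that $p>4$. So by $(M_3)$ there is $\lambda^*$ such that
$$M(r_\lambda^2)\ge a\,r_\lambda^2>2^pS\,r_\lambda^{p-2}\qquad\text{for all }\lambda\ge\lambda^*. \tag{6}$$
For these $\lambda$, the Lemma gives a subsequence converging strongly to some $u_\lambda\ge0$. Therefore $J_\lambda'(u_\lambda)=0$, $J_\lambda(u_\lambda)=c_\lambda$ and $0<\|u_\lambda\|=r_\lambda\to0$. ∎

## 4. Comparison with the original proof

Numbering refers to the arXiv text of [3]. None of its results is used above. Step 1 and the first inequality of Step 3 are the usual arguments, and they also appear there. The remaining parts are replaced as follows.

| Task | In [3] | Here |
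|---|---|---|
| An endpoint of negative energy, and $c_\lambda\to0$ | Lemmas 5 and 6: growth estimates at infinity, then boundedness and decay of the maximum points along a ray | Step 2: one short segment |
| Strong convergence | Lemma 7: two cases, a frozen limit equation, Brezis–Lieb splitting, three limits in $\lambda$, and a contradiction argument | Inequality (5), one test function and Fatou's lemma |
| Non-negativity | Proposition 3 | No separate step |

The last row also repairs a slip. In the proof of [3, Proposition 3], the term $\int_\Omega|u|^{p-2}u\,u^-$ is entered as $+|u^-|_p^p$, whereas it equals $-|u^-|_p^p$. With the correct sign, that computation gives only $M(\|u\|^2)\|u^-\|^2\le|u^-|_p^p$, which does not by itself force $u^-=0$. Our proof obtains a non-negative critical point of the original functional at the original level.

## 5. Further consequences

These remarks are not needed for the Theorem.

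**An explicit threshold.** Choose $R\in(0,1]$ with $2^pSR^{p-4}<a$. Choose $e\in Z\setminus\{0\}$ with $e\ge0$ and $\mathscr M(\|e\|^2)\le2\beta\mathscr M(R^2)$. Then one may take
$$\lambda^*=\frac{\mathscr M(\|e\|^2)}{2\int_\Omega F(x,e)} .$$
Indeed, for $\lambda\ge\lambda^*$ we have $J_\lambda(e)<0$, so $c_\lambda\le\beta\mathscr M(R^2)$. Then (5) gives $r_\lambda\le R$, and (6) follows.

**All dimensions.** The assumption $M(0)=0$ was never used, and $(M_3)$ and $n<4s$ were used only in (6). So the conclusion holds for every $n>2s$ if these three assumptions are replaced by
$$\liminf_{t\to0^+}\frac{M(t)}{t^{p/2-1}}>2^pS .$$
This covers $M(t)=t^{\gamma-1}$ for every $\gamma\in[1,p/2)$.

**The non-degenerate case.** Let $M$ be any continuous function with $M(0)>0$, and let $f$ satisfy $(f_1)$–$(f_3)$ with $2\gamma$ replaced by $2$. Then, for all large $\lambda$, problem (P) has a non-trivial non-negative solution $u_\lambda$, and $\|u_\lambda\|\to0$.

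To see this, truncate $M$ in the spirit of [9, 12]. Put $\widetilde M(t)=M(\min\{t,\delta\})$, with $\delta$ so small that $\min\widetilde M>0$ and
$$\gamma:=\frac{\max\widetilde M}{\min\widetilde M}<\frac\sigma2 .$$
Then $\widetilde M$ satisfies $(M_1)$ with this $\gamma$. It also satisfies $(M_2)$, and (3) for all small $r$. Step 1 holds with exponent $2$ in place of $2\gamma$, because the primitive of $\widetilde M$ is at least $t\min\widetilde M$. The rest of the proof is unchanged. For large $\lambda$ the resulting solutions satisfy $\|u_\lambda\|^2\le\delta$, so they solve (P).

This covers the existence statements of [3, Theorem 2] and, for large $\lambda$, the case left open after that theorem. No priority is claimed for the last two remarks.
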